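\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,indentfirst}

\newcommand{\p}{\partial}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\zL}{\Lambda}
\newcommand{\zw}{\omega}
\newcommand{\fin}{\ \rule{1.5mm}{2.5mm}\medskip}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Formal Poisson cohomology of all quadratic and\\ weighted quadratic structures in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, weight by weight, the dimensions of the formal Poisson cohomology spaces of every quadratic Poisson tensor of $\R^3$. The result holds more generally for every polynomial Poisson tensor in three variables that is invariant under an Euler field with positive integer weights. Nothing is assumed about the curl, the singularities, or the existence of an $r$-matrix. The Poisson complex is the mapping cone of the curl acting on a complex with three terms, and the Jordan decomposition of the curl leaves four types of tensors, each of which is treated in closed form. For a nonzero semisimple curl we also give explicit representatives in every nonzero weight.
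\end{abstract}

\section{Introduction}

Give the coordinates $x,y,z$ positive integer weights $|x|,|y|,|z|$ with greatest common divisor $1$. Let $n$ be their sum and let $\E=|x|\,x\p_1+|y|\,y\p_2+|z|\,z\p_3$ be the Euler field. We call a polynomial Poisson tensor $\zL\neq0$ {\it weighted quadratic} if $[\E,\zL]=0$. For the weights $(1,1,1)$ these are the quadratic tensors, listed in the Dufour-Haraki classification (DHC), \cite{DH}. A weighted quadratic tensor splits as
\begin{equation}\label{split}
n\zL=K\wedge\E+\Pi_f,\qquad \Pi_f=(\p_1f)\p_{23}+(\p_2f)\p_{31}+(\p_3f)\p_{12},
\end{equation}
where $K$ is the curl of $\zL$ and $f$ is a polynomial of weight $n$ with $Kf=0$. This is due to Liu and Xu \cite{LX} and Bondal \cite{Bo}, and for general weights to Tang, Wang and Zhang \cite{TWZ}.

So far, the cohomology of these tensors has been obtained family by family. Monnier \cite{Mo} treated the diagonal tensors. The $r$-matrix induced classes 2 and 7 of the DHC were computed by Masmoudi and Poncin \cite{MP}, and classes 3 and 9 by Ammar, Kass, Masmoudi and Poncin \cite{AKMP}. By means of a spectral sequence, Ammar and Poncin \cite{AP} reached the twisted classes 4 and 8. For $K=0$, the case of an isolated singularity of $f$ is due to Van den Bergh \cite{VdB} and Pichereau \cite{Pi}, that of a singular irreducible cubic to \cite{TWZ}, and a non-reduced cubic is studied by Berger and Pichereau \cite{BP}. The most general result we know of is that of Huang, Tang, Wang and Zhang \cite{HTWZ}. It allows arbitrary weights, and covers the case where $K=0$ and $f$ is irreducible and cannot be written in two variables, together with some reducible $f$.

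In this paper we remove all these restrictions. To our knowledge, the result is new already for the tensors of classes 10--13 of the DHC that are not $r$-matrix induced. For general weights it covers all non-unimodular tensors, as well as the reducible and the non-balanced potentials left open in \cite[Table 1]{HTWZ}. The only earlier cohomology computation that we use is the irreducible case of \cite{HTWZ}, quoted in Subsection \ref{exact}.\\

Section 2 reduces the Poisson complex to a complex with three terms on which $K$ acts. Section 3 provides normal forms for $K$. Section 4 treats the four resulting types and leads to the main result, Theorem \ref{main}. That theorem gives dimensions; for a semisimple curl, Theorem \ref{basis} adds bases. In Section 5 we write out the quadratic case, see Theorem \ref{quad}.\\

The answer has the following main features. If $K\ne0$, the bulk of the third cohomology space is the coordinate ring of the zero scheme of the {\it curl}. The only exceptions are the tensors $V\wedge\p_3$ with $V$ a plane vector field, for which one has to take the common zeros of $K$ and $\zL$. The resonant classes are governed by a multivalued Casimir function $\Phi$ of weight $1$. In weight $w$ they appear when $\Phi^w$ or $f\Phi^w$ is a polynomial and, for a nilpotent curl, also for certain fractional exponents of $f\Phi^w$.

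\section{Reduced complex}

\subsection{Definition}

Complexification does not change dimensions, so we work over $\C$. Set $A=\C[x,y,z]$ and $B=\C[x,y]$. A subscript indicates a homogeneous component, and $|h|$ is the weight of $h$. For a vector field $X$, we write $(X)$ for the ideal generated by its components.

Let $\cP^i_w$ be the finite-dimensional space of polynomial $i$-vector fields $P$ with $[\E,P]=wP$. The coboundary operator $\p$ of $\zL$ preserves $w$. The formal cohomology is thus the product, and the polynomial cohomology the direct sum, of the spaces $H^i_w=H^i(\cP_w,\p)$. The only cochains of weight $w\le-n$ are the multiples of $\p_{123}$. {\it From now on $w>-n$, and $N=w+n$.}

We identify a bivector with its coefficient vector in the basis $\p_{23},\p_{31},\p_{12}$, and a trivector with its coefficient. Let $\zw$ be the coefficient vector of $\zL$. Set $K=\curl\zw$ and $f=\E\cdot\zw$. The Jacobi identity reads $K\cdot\zw=0$. Up to a sign in each degree, the coboundaries of a function $h$, a vector field $X$ and a bivector $\eta$ are, see \cite[Section 3.2]{AKMP},
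\begin{equation}\label{cob}
\p h=\nabla h\times\zw,\quad
\p X=\nabla(X\cdot\zw)+K\times X-(\dv X)\zw,\quad
\p\eta=\zw\cdot\curl\eta+K\cdot\eta .
\end{equation}
We need the two standard identities
\begin{align}
\curl(X\times Y)&=(\dv Y)X-(\dv X)Y+[Y,X],\label{curl}\\
N\eta&=\nabla(\E\cdot\eta)+(\curl\eta)\times\E\qquad(\eta\in\cP^2_w).\label{cartan}
\end{align}
The second is Cartan's formula for $\eta$ viewed as a $1$-form. For $\eta=\zw$ it is Equation (\ref{split}).

Let $\V_w\subset\cP^1_w$ be the space of divergence free fields, and set
$$\zw_w=\nabla f+w\,\zw=N\zw-K\times\E .$$
Then $\E\cdot\zw_w=Nf$, $\curl\zw_w=wK$ and $K\cdot\zw_w=0$. The {\it reduced complex} $Q_w$, in degrees $0,1,2$, is
$$A_w\xrightarrow{\ \delta\ }\V_w\xrightarrow{\ \delta\ }A_N,\qquad
\delta h=\curl(h\,\zw_w)=\nabla h\times\zw_w+whK,\qquad \delta X=X\cdot\zw_w .$$
It can be regarded as the Poisson complex of the projective plane with coefficients in $\mathcal O(w)$, cf.\ \cite{Po}, but we shall not use this.

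Any field in $\V_0$ that kills $f$ and commutes with $K$ acts on $Q_w$ by Lie derivative. In particular $K$ does, and we define
$$d^i_w=\dim\ker\big(K:H^i(Q_w)\to H^i(Q_w)\big).$$
This is also the dimension of the cokernel, so that
\begin{equation}\label{d2}
d^2_w=\dim A_N/(KA_N+\V_w\cdot\zw_w).
\end{equation}

\subsection{Application to Poisson cohomology}

\begin{prop}\label{cone}
We have $\dim H^i_w=d^i_w+d^{i-1}_w$, where $d^{-1}_w=d^3_w=0$.
\end{prop}

{\it Proof}. Let $h\in A_w$, $X\in\V_w$ and $h'\in A_N$. We have $\dv(h\E)=Nh$, $\curl(X\times\E)=NX$ and $\E\cdot\nabla h'=Nh'$. Together with (\ref{cartan}), this gives
$$\cP^1_w=\V_w\oplus A_w\E,\qquad \cP^2_w=\nabla A_N\oplus(\V_w\times\E).$$
Expanding the double cross product, we find
\begin{equation}\label{dh}
\delta h\times\E=N(wh\,\zw-f\nabla h).
\end{equation}
Equations (\ref{cob}) now become
$$\begin{array}{ll}
N\p h=\delta h-(Kh)\E,&N\p(h\E)=-\delta h\times\E,\\[1mm]
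N\p X=\nabla\delta X-[K,X]\times\E,\qquad&\p(X\times\E)=\delta X,\\[1mm]
\p\nabla h'=Kh'.&
\end{array}$$
For $\p X$, apply (\ref{cartan}), noting that $\E\cdot\p X=\delta X$ and $\curl\p X=-[K,X]$.

Hence $A_w\E\to\V_w\times\E\to\cP^3_w$ is a subcomplex, isomorphic to $Q_w$ shifted by one degree. The quotient complex is isomorphic to $Q_w$, and the connecting homomorphisms are nonzero multiples of the action of $K$. The long exact sequence gives the result.\fin

\subsection{Casimir functions and $1$-cocycles}

{\it Until Subsection \ref{recon} we exclude the case where both $w=0$ and $f=0$.} Then $\zw_w\neq0$.

Extend $\delta$ to rational functions of weight $w$, and let $\cC_w$ be its kernel. By (\ref{dh}) and $\curl(\delta h\times\E)=N\delta h$, this kernel is defined by the equation $f\nabla h=wh\,\zw$. So $\cC_0=\C$. Let $f_1,\ldots,f_r$ be the distinct prime factors of $f$. For $w\neq0$, the space $\cC_w$ vanishes unless
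$$f\neq0,\qquad \frac{\zw}{f}=\sum_i\lambda_i\frac{\nabla f_i}{f_i}\quad(\lambda_i\in\C),\qquad w\lambda_i\in\Z\ \text{ for all }i,$$
in which case it is spanned by $\Phi^w:=\prod_if_i^{w\lambda_i}$. Thus
$$d^0_w=\chi_w:=\dim(\cC_w\cap A)\in\{0,1\}.$$

Let $Z_w=\{X\in\V_w:X\cdot\zw_w=0\}$ be the space of $1$-cocycles of $Q_w$. We call $S\in\V_0$ {\it adapted} if $S\ne0$, $Sf=0$ and $K\in\C S$. A nonzero curl is adapted. An adapted field acts on $Q_w$ and satisfies $S\cdot\zw=S\cdot\zw_w=0$, so it kills $\cC_w$. For $X\in Z_w$, the equation
$$X\times S=\rho(X)\,\zw_w$$
defines a rational function $\rho(X)$ of weight $w$. Set
$$Z'_w=\rho^{-1}(A_w),\qquad \zeta_w=\dim\big(\rho^{-1}(A_w+\cC_w)/Z'_w\big)\in\{0,1\}.$$

\begin{lem}\label{homotopy}
If $S$ is adapted, then $[S,X]=\delta\rho(X)$ for all $X\in Z_w$. If moreover $K\neq0$, then
$$d^1_w=\chi_w+\zeta_w+\dim Z'_w-\dim A_w .$$
\end{lem}

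{\it Proof}. The first claim is (\ref{curl}). It shows that $S$ kills the class of $X$ if and only if $\rho(X)\in A_w+\cC_w$. The coboundaries form a space of dimension $\dim A_w-\chi_w$.\fin

\section{Models of the curl}

A change of homogeneous coordinates has constant Jacobian. It therefore preserves $K$ and multiplies $f$ by a nonzero constant. We may also rescale $\zL$.

A vector field of weight $0$ acts on each $A_k$. Its semisimple part $S$ and its nilpotent part $R$ are commuting vector fields of weight $0$, and they kill every polynomial that the field kills. Let $\mathfrak m=(x,y,z)$. Choose homogeneous coordinates that are eigenvectors of $S$, are ordered by nondecreasing weight, and make $R$ strictly triangular on $\mathfrak m/\mathfrak m^2$. Then
\begin{equation}\label{tri}
S=\sigma_1x\p_1+\sigma_2y\p_2+\sigma_3z\p_3,\qquad Rx=0,\quad Ry\in\C[x],\quad Rz\in B .
\end{equation}
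In particular $\dv R=0$. If the given field lies in $\V_0$, then $\sigma_1+\sigma_2+\sigma_3=0$.

\begin{lem}\label{normal}
Let $S+R\in\V_0$ be a Jordan decomposition with $R\ne0$, and let $f\in A_n$ satisfy $Rf=0$. In suitable homogeneous coordinates, not necessarily ordered by weight, $S$ is diagonal and one of the following holds.
\begin{enumerate}
\item[(a)] $R=q\p_3$ and $q,f\in B$.
\item[(b)] $S=0$, and there are integers $l\ge0$, $j\ge1$, $p\ge2$ such that, with $m=l+j$ and $s=pm$, the weights are $(1,m,s-j)$ and
$$R=x^lD,\qquad D=x^j\p_2+py^{p-1}\p_3=\nabla u\times\nabla x,\qquad u=x^jz-y^p .$$
Moreover $\ker D=\C[x,u]$, $n=s+l+1$, and $f$ is a scalar multiple of $x^{l+1}u$ or of $x^n$.
\end{enumerate}
\end{lem}

{\it Proof}. Start from (\ref{tri}). If $Ry=0$ or $Rz=0$, we get (a), possibly after exchanging $y$ and $z$.

Otherwise we may take $Ry=x^m$ and $Rz=q\ne0$. All weights are then multiples of $|x|$, so $|x|=1$. From $[S,R]=0$ we get $\sigma_2=m\sigma_1$ and then $\sigma_3=|z|\sigma_1$. As the $\sigma_i$ add up to zero, $S=0$. Write $|z|=l+m(p-1)$ with $0\le l<m$; since $|z|\ge m$, we have $p\ge2$. Then $q=cx^ly^{p-1}+x^m\p_2h$ with $c\in\C$ and $h\in B_{|z|}$. Replacing $z$ by $z-h$ removes the last term. If $c=0$ we are back in case (a). If not, rescaling $z$ gives $R=x^lD$.

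On $A[x^{-1}]=\C[x^{\pm1},u,y]$ the kernel of $D$ is $\C[x^{\pm1},u]$. No nonzero polynomial in $u$ is divisible by $x$, so the kernel on $A$ is $\C[x,u]$. As $n<2s$, its component of weight $n$ is spanned by $x^{l+1}u$ and $x^n$. The substitution $z\mapsto z+cx^{s-j}$ preserves $D$ and adds $cx^s$ to $u$. This gives the form of $f$.\fin

We call $\zL$ {\it cylindrical} if, in some homogeneous coordinates, $K=q\p_3$ and $q,f\in B$, where $q$ may vanish. Equivalently, $\zL=V\wedge\p_3$ for a vector field $V$ of the $(x,y)$-plane. Each weighted quadratic tensor is of exactly one of the following types.
\begin{itemize}
\item[I.] $K$ is not nilpotent.
\item[II.] $\zL$ is cylindrical.
\item[III.] $K$ is nilpotent and nonzero, and $\zL$ is not cylindrical.
\item[IV.] $K=0$ and $\zL$ is not cylindrical.
\end{itemize}

\section{Formal cohomology of weighted quadratic tensors}

\subsection{Tensors with non-nilpotent curl}

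A superscript $S$ denotes the subspace killed by $S$. Restriction to the invariants of a diagonalizable curl is a known device, cf.\ \cite{CLYZ}.

\begin{lem}\label{semisimple}
Let $S\in\V_0$ be diagonal.
\begin{enumerate}
\item[(i)] The Euler characteristic of $Q^S_w$ is the number of monomials in $A_N^S$ that involve only one variable. If $S\ne0$, this number is $\dim(A/(S))_N\le1$.
\item[(ii)] If $S$ is adapted and $\gamma=\dim\big(f\cC_w\cap(S)\big)$, the cohomology spaces of $Q^S_w$ have dimensions $\chi_w$, $\chi_w+\gamma$ and $\dim(A/(S))_N+\gamma$.
\end{enumerate}
\end{lem}

{\it Proof}. (i) The Euler characteristic is $2\dim A^S_w-\dim(\cP^1_w)^S+\dim A^S_N$. Let $M$ run through the monomials of $A^S_N$. The polynomial expressions among the $\frac{M}{xyz}$ form a basis of $A^S_w$, and those among the $\frac M{yz}\p_1,\frac M{zx}\p_2,\frac M{xy}\p_3$ form a basis of $(\cP^1_w)^S$. So $M$ contributes $2-3+1$, $0-1+1$ or $1$, according as it involves three, two or one variables. If $S\neq0$, at most one $\sigma_i$ vanishes.

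(ii) The components of $S$ are coprime, so the kernel of $\rho$ on $Z^S_w$ is $A^S_w\,S$. Let $X\in Z^S_w$. Lemma \ref{homotopy} gives $\rho(X)\in\cC_w$, and
$$Nf\rho(X)=\E\cdot(X\times S)\in(S).$$

Conversely, let $0\neq h\in\cC_w$ with $G=fh\in(S)$. Then $\nabla G=h\zw_w$ and $SG=0$. Let $M$ be a monomial of $G$, with exponent vector $v$. As $v\cdot\sigma=0$, there is $t\in\C^3$ with $t\times\sigma=v$. The field
$$X_M=\frac{M}{xyz}\,(t_1x\p_1+t_2y\p_2+t_3z\p_3)$$
is $S$-invariant and divergence free, and $X_M\times S=\nabla M$. It is polynomial if $M$ involves three variables. If $M$ involves two, say $x$ and $y$, we can choose $t_1=t_2=0$, because $(\sigma_1,\sigma_2)\ne0$, and $X_M$ is again polynomial. An invariant power of a single variable is not in $(S)$, so it does not occur in $G$. A linear combination of the $X_M$ thus gives $X_G\in\V^S_w$ with
\begin{equation}\label{XG}
X_G\times S=\nabla G=h\,\zw_w .
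\end{equation}
Then $X_G\in Z^S_w$ and $\rho(X_G)=h$.

Hence $\dim Z^S_w=\dim A^S_w+\gamma$. This gives the second dimension, and (i) gives the third.\fin

Set $\gamma_w=\dim\big(f\cC_w\cap(K)\big)$. So $\gamma_w=1$ if $f\Phi^w$ is a polynomial of the ideal $(K)$, and $\gamma_w=0$ otherwise.

\begin{prop}\label{typeI}
Let $\zL$ be of type I. If $K$ is semisimple or $w\ne0$, then
$$d^1_w=\chi_w+\gamma_w,\qquad d^2_w=\dim(A/(K))_N+\gamma_w .$$
Otherwise $(d^1_0,d^2_0)=(2,1)$.
\end{prop}

{\it Proof}. For semisimple $K$ this is Lemma \ref{semisimple}. Otherwise, Lemma \ref{normal} gives $K=S+q\p_3$ with $S\neq0$, $q\neq0$ and $q,f\in B$. The kernel of $K$ on $H(Q_w)$ lies in $H(Q^S_w)$, where $K$ acts nilpotently.

We have $Sq=\sigma_3q$, hence $S(xyq)=0$. It follows that $\sigma_1,\sigma_2$ are nonzero and that $\sigma_1/\sigma_2$ is a negative rational number. In particular $(K)=(S)$, and the third component $(\sigma_1|y|-\sigma_2|x|)xy$ of $n\zw$ does not vanish.

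Let $w\neq0$. The factors of $f$ do not depend on $z$, so $\cC_w=0$ and $\chi_w=\gamma_w=0$. As in \cite{AP}, we now split off a diagonal tensor and filter by the degree in $z$. Write
$$n\zw_w=w\,S\times\E+(N\nabla f+w\,q\p_3\times\E),$$
and accordingly $\delta=\delta'+\delta''$. Grade $A_w$, $\V_w$ and $A_N\simeq A_N\p_{123}$ by the eigenvalues of the Lie derivative along $z\p_3$. Then $\delta'$ has degree $0$ and $\delta''$ has degree $-1$. The operator $\delta'$ is the reduced differential of $\frac1nS\wedge\E$, whose curl is $S$ and whose potential vanishes. By Lemma \ref{semisimple}, $(Q^S_w,\delta')$ is exact in degrees $0$ and $1$. By induction on the top degree of a cocycle, so is $(Q^S_w,\delta)$. Hence $H^2(Q^S_w)$ has dimension $\dim(A/(S))_N\le1$, and $K$ kills it.

Let $w=0$, so that $f\ne0$. The space $B^S_n$ is spanned by a single monomial, so $f\in\C xyq\subset(S)$. The complex $Q_0$ is also that of $\frac1n\Pi_f$, for which $S$ is adapted. By Lemma \ref{semisimple}, $H^1(Q^S_0)$ has dimension $2$. It is thus spanned by $S$ and $q\p_3$, and $d^1_0=2$. The space $H^2(Q^S_0)$ has dimension $1$, unless $\sigma_3=0$ and $|z|$ divides $n$. In that case $q$ is a multiple of some $(xy)^i$, and divisibility forces $i=1$. Then $H^2(Q^S_0)$ is a nonzero quotient of $A^S_n=\langle z^2,xyz,x^2y^2\rangle$, on which $K$ has a single Jordan block. In both cases $d^2_0=1$.\fin

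\subsection{Cylindrical tensors}

Let $K=q\p_3$ with $q,f\in B$. Let $J\subset A$ be the ideal $(\p_1f,\p_2f,q)$ and $g$ the greatest common divisor of its generators. Let $e_w$ be the greatest common divisor of the components of $\zw_w$.

\begin{prop}\label{typeII}
For $\zL$ of type II,
$$d^1_w=\chi_w+\zeta_w+\dim A_{w-|z|+|g|}+\dim B_{w+|z|}-\dim A_w,\qquad d^2_w=\dim(A/J)_N .$$
Here $\zeta_w=1$ if $\cC_w$ contains a non-polynomial element of $A+\frac{q}{e_w}A$, and $\zeta_w=0$ otherwise.
\end{prop}

{\it Proof}. We have $\zw_w=(P_1,P_2,0)$ with $P_1,P_2\in B$. Since $n\zw_w\equiv N\nabla f$ modulo $q$, we get $J=(P_1,P_2,q)$ and $g=\gcd(e_w,q)$. The first two components of a field in $\V_w$ are arbitrary, and they determine the third up to an element of $B_{w+|z|}$. Hence $KA_N+\V_w\cdot\zw_w=J_N$, and (\ref{d2}) gives $d^2_w$.

The field lies in $Z_w$ if and only if its first two components are $\frac{h}{e_w}(-P_2,P_1)$ with $h\in A_{w-|z|+|e_w|}$. If $q=0$, then $g=e_w$ and $d^1_w=\dim H^1(Q_w)$, so the claim follows. If $q\neq0$, take $S=K$. Then $\rho=qh/e_w$, which is a polynomial if and only if $e_w/g$ divides $h$. Lemma \ref{homotopy} gives the claim.\fin

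\subsection{Tensors with nilpotent curl}\label{nil}

Let $\zL$ be of type III. In the notation of Lemma \ref{normal} (b), $K=\kappa x^lD$ with $\kappa\neq0$, and
$$n\zw=\nabla f+\kappa x^l(su\nabla x-x\nabla u).$$
Hence
$$\zw_w=x^l\varpi,\qquad \varpi=(\beta u+\tau x^s)\nabla x+\alpha x\nabla u,$$
with constants $\alpha,\beta,\tau$ that depend on $w$. After rescaling $\zL$, there are two subtypes.
\begin{itemize}
\item[IIIa.] $f=x^{l+1}u$. Then $\zw/f=\lambda\nabla x/x+\mu\nabla u/u$ with $\lambda+s\mu=1$, and
$$\beta=l+1+w\lambda,\qquad\alpha=1+w\mu,\qquad\tau=0,\qquad\beta+s\alpha=N .$$
In other words, $f\Phi^w=x^\beta u^\alpha$.
\item[IIIb.] $f\in\C x^n$. For $w\ne0$ we have $\alpha\ne0$, $\beta=-s\alpha$ and $\cC_w=0$.
\end{itemize}
Define
$$\epsilon(k,\nu)=\begin{cases}1,&\text{if }k\in\N^*,\ \nu\in\frac1p\Z\setminus\Z\text{ and }\nu>\lceil k/j\rceil,\\0,&\text{otherwise.}\end{cases}$$
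To a monomial $M=x^ay^bz^c$ we attach the indices
$$k=j(c+1)-a,\qquad \nu=c+1+\frac{b+1}{p},$$
so that $|M|=s\nu-k-n+1$. The computation takes place in the Brieskorn-type quotient $T=A/DA$.

\begin{lem}\label{T}
The monomials $x^ay^bz^c$ with $a<j$ and $p\nmid b+1$ form a basis of $T$. They correspond bijectively to the pairs $(k,\nu)$ with $\epsilon(k,\nu)=1$.
\end{lem}

{\it Proof}. The monomials with given indices $(k,\nu)$ form a finite chain, in which consecutive members differ by the factor $x^jz/y^p$. The space $DA$ is spanned by the elements
$$D(x^ay^bz^c)=b\,x^{a+j}y^{b-1}z^c+pc\,x^ay^{b+p-1}z^{c-1}.$$
Those with $bc\neq0$ give one relation, with nonzero coefficients, for each pair of consecutive members of a chain. The others kill the monomials $x^ay^b$ with $a\ge j$ and the monomials $x^ay^{p-1}z^c$. A chain therefore contributes one dimension if it contains no such monomial, and nothing otherwise. Its member of highest degree in $y$ has $a<j$ or $c=0$. The chain contributes if and only if this member satisfies $a<j$ and $p\nmid b+1$. Finally, $0\le a<j$ is equivalent to $c+1=\lceil k/j\rceil$.\fin

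\begin{prop}\label{typeIII}
For $\zL$ of type IIIa,
\begin{align*}
d^1_w&=\chi_w+\zeta_w+\dim(A/x^lA)_{w+l}+\epsilon(1-\beta,\alpha),\\
d^2_w&=\dim(A/(K))_N+\epsilon(-\beta,\alpha).
\end{align*}
Here $\zeta_w=1$ if $\alpha=0$ and $N>m$, or if $l=\beta=0$ and $\alpha\in\{2,3,\ldots\}$. Otherwise $\zeta_w=0$.

For $\zL$ of type IIIb and $w\ne0$, we have $d^1_w=\dim(A/x^lA)_{w+l}$ and $d^2_w=\dim(A/(K))_N$. For type IIIb with $f\ne0$, we have $(d^1_0,d^2_0)=(2,2)$.
\end{prop}

{\it Proof}. We postpone weight $0$ of type IIIb to Step 4. In all other cases,
\begin{equation}\label{res}
s\nu-k=N\quad\Longrightarrow\quad
\alpha k+\beta\nu=\begin{cases}N(\nu-\alpha)&\text{in type IIIa,}\\-N\alpha\neq0&\text{in type IIIb.}\end{cases}
\end{equation}
In type IIIa this number vanishes exactly for $(k,\nu)=(-\beta,\alpha)$.

\medskip\noindent{\it 1. The space $Z'_w$.} Take $S=x^lD$, so that $X\times D=\rho(X)\varpi$. The field
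$$W=\alpha x\p_1-\tfrac{\beta}{p}\,y\p_2-\big((\beta+j\alpha)z+\tau x^{s-j}\big)\p_3$$
satisfies $W\times D=\varpi$ and $[W,D]=(j\alpha+\beta/p)D$. The components of $D$ are coprime. So $Z'_w$ consists of the fields $hW+h'D$, with $h\in A_w$ and $h'\in A_{w+l}$, such that
$$(W+\dv W)h+Dh'=0 .$$
Thus $\dim Z'_w-\dim A_{w+l}$ is the corank of $W+\dv W$ on $T_w$.

The term in $\tau$ lowers $\nu$, so this operator is triangular in the basis of Lemma \ref{T}. Its diagonal entries are $-\alpha(k-1)-\beta\nu$, where $s\nu-(k-1)=N$. By (\ref{res}), the corank is $\epsilon(1-\beta,\alpha)$ in type IIIa and $0$ in type IIIb. Note also that $\dim A_{w+l}-\dim A_w=\dim(A/x^lA)_{w+l}$.

\medskip\noindent{\it 2. The number $\zeta_w$.} It vanishes if $\cC_w=0$. So consider type IIIa with $\alpha,\beta\in\Z$, where $\Phi^w=x^{\beta-l-1}u^{\alpha-1}$. Since $X\times D=(Xx)\nabla u-(Xu)\nabla x$, any $X\in Z_w$ satisfies
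\begin{equation}\label{rho}
Xx=\alpha x\rho(X),\qquad Xu=-\beta u\rho(X).
\end{equation}
If $\alpha\beta\ne0$, then $\rho(X)$ is a polynomial and $\zeta_w=0$.

If $\alpha=0$, then $\beta=N$, and $Z_w$ consists of the fields $\nabla h\times\nabla x$, for which $\rho=Dh/(Nu)$. So $\zeta_w=1$ if and only if $x^{N-l-1}\in DA+uA$. This space contains $x^j\C[x]$ and lies in the ideal $(x^j,y^{p-1})$. The condition is therefore $N-l-1\ge j$, that is, $N>m$.

If $\beta=0$, then $\alpha=N/s\geq1$. As $x\rho(X)\in A$, we can have $\zeta_w=1$ only if $l=0$. For $\alpha=1$ we would need a field with $Xu=0$ and $Xx\in\C^*$. This is impossible, because $\p_1u\notin(\p_2u,\p_3u)$. For $\alpha\ge2$, the field $X=\nabla(yzu^{\alpha-2})\times\nabla u$ lies in $Z_w$, and
$$Xx=u^{\alpha-2}(x^jz+py^p)\equiv-pu^{\alpha-1}\pmod x .$$
So $\zeta_w=1$. Lemma \ref{homotopy} now gives $d^1_w$.

\medskip\noindent{\it 3. The number $d^2_w$.} By (\ref{d2}), $d^2_w-\dim(A/x^lA)_N$ is the codimension of the image of $\V_w\cdot\varpi$ in $T_{N-l}$. The map $\V_w\ni X\mapsto Xx\in A_{w+1}$ is onto. If $Xx=Dh$, then $X=\nabla h\times\nabla u+\nabla h'\times\nabla x$ for some $h'$, and
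$$X\cdot\varpi=D\big((\beta u+\tau x^s)h-\alpha xh'\big).$$
So $Xx\mapsto X\cdot\varpi$ induces a map $\psi:T_{w+1}\to T_{N-l}$, whose cokernel we have to find.

For a basis monomial $M=x^ay^bz^c$ of $T_{w+1}$ we have $s\nu-k=N$. Take
$$X=M\p_1-\tfrac{z}{c+1}(\p_1M)\p_3\in\V_w,\qquad\text{so that}\quad x\,Xu=\tfrac{k}{c+1}\,x^jzM .$$
In $T$ we have $0=D(yzM)=(b+1)x^jzM+p(c+1)y^pM$. Hence
$$\psi(M)=-\frac{p}{b+1}(\alpha k+\beta\nu)\,y^pM+\tau x^sM .$$
The first term is a multiple of the basis monomial with indices $(k,\nu+1)$, while the second keeps the index $\nu$. By (\ref{res}), $\ker\psi$ has dimension $\epsilon(-\beta,\alpha)$ in type IIIa and $0$ in type IIIb. The basis monomials of $T_{N-l}$ that are not of the form $y^pM$ make up a basis of $(A/(x^j,y^{p-1}))_{N-l}$. Since $(K)=x^l(x^j,y^{p-1})$, the formula for $d^2_w$ follows.

\medskip\noindent{\it 4. Type IIIb in weight $0$.} Here $Z_0=\{\nabla h\times\nabla x:h\in A_{n-1}\}$ and $\delta A_0=0$. Such a field commutes with $K$ if and only if $Kh\in\C x^{n-1}$, that is, if $h\in\langle x^{n-1},x^lu,x^{n-1-m}y\rangle$. So $d^1_0=2$. Since $s\ge2j$, the relations in the proof of Lemma \ref{T} show that $x^{s+1},x^sy,x^sz\in DA$. Hence $\V_0\cdot\nabla f=x^{n-1}A_1\subset KA_n$, and $d^2_0=\dim\C[x,u]_n=2$.\fin

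\subsection{Exact tensors}\label{exact}

We use the following result of Huang, Tang, Wang and Zhang \cite[Theorem 0.6, (8)$\Rightarrow$(4),(5)]{HTWZ}; for cubics it is contained in \cite[Corollary 0.7]{TWZ}.

\begin{quote}{\it Let $f\in A_n$ be irreducible, and assume that $\p_1f\,\p_2f\,\p_3f\ne0$ in every system of homogeneous coordinates. Then $H^0$ and $H^1$ of $\Pi_f$ both have the Hilbert series $1/(1-t^n)$.}\end{quote}

Set $e=f/(f_1\cdots f_r)$, and let $v_N$ be the number of coordinates whose weight divides $N$.

\begin{prop}\label{typeIV}
For $\zL$ of type IV, we have $\chi_w=1$ if and only if $w\in n\N$, and
$$d^1_w=(r-1)\chi_w+\dim(A/eA)_{w+|e|},\qquad d^2_w=d^1_w-\chi_w+v_N .$$
\end{prop}

{\it Proof}. As $K=0$, we have $d^i_w=\dim H^i(Q_w)$. The formula for $d^2_w$ is Lemma \ref{semisimple} (i) with $S=0$.

Suppose that $f=h^k$ with $k\ge2$, and order the weights as $|x|\le|y|\le|z|$. Then $|h|\le n/2<|x|+|z|$, so $h\in\C z+B$ and $\zL$ is cylindrical. Hence $f$ is not a proper power. It follows that $\cC_w=\C f^{w/n}$ for $w\in n\N$, and $\cC_w=0$ otherwise.

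If $f$ is irreducible, the quoted result and Proposition \ref{cone} give $d^1_w=0$. Otherwise $f=hh'$ with $h,h'$ coprime and nonconstant. The field $\nabla h\times\nabla h'$ lies in $\V_0$ and kills $f$. It is nonzero, because its cross product with $\E$ is $|h|h\nabla h'-|h'|h'\nabla h$.

Assume that this field has a nonzero nilpotent part. As $\zL$ is not cylindrical, Lemma \ref{normal} allows us to take $f=x^{l+1}u$. So $r=2$ and $e=x^l$. Step 1 of the preceding proof and Equation (\ref{rho}) remain valid for $\kappa=0$, with $\alpha=N/n$ and $\beta=(l+1)\alpha$. Both numbers are positive. Hence $Z_w=Z'_w$ has dimension $\dim A_{w+l}$, which gives the claim.

Assume now that the field is semisimple; call it $S$ and diagonalize it. The Laurent monomials of weight $0$ killed by $S$ form a cyclic group. If it is trivial, $f\in\C xyz$. If not, its generator $t$ has exponents of both signs, so that
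$$f=xyz\,(c_{-1}t^{-1}+c_0+c_1t).$$
If $c_{-1}c_1\ne0$, then up to permutation and inversion $t=x/z$ or $t=xy/z$, and a substitution $z\mapsto z+c\,zt$ removes $c_1$. Inverting $t$ if necessary, we may thus assume that $c_{-1}=0$. Then $c_0\neq0$, since otherwise $f$ misses a variable. If $c_1\neq0$ and only one exponent of $t$ is negative, say that of $z$, we take $z(c_0+c_1t)$ as a new coordinate. These changes keep $S$ diagonal. Up to scalars, two cases remain:
$$f=xyz\in(S),\ \ r=3;\qquad\text{or}\qquad f=z(xy+z^k)\notin(S)=(x,y),\ \ r=2 .$$
In both, the components of $\nabla f$ are coprime, so $\rho(Z_w)\subset A$. By Lemma \ref{homotopy}, $S$ acts trivially on $H^1(Q_w)$, which therefore equals $H^1(Q^S_w)$. Lemma \ref{semisimple} (ii), with $\gamma=(r-2)\chi_w$, gives $d^1_w=(r-1)\chi_w$.\fin

\subsection{Reconstruction of the cohomology}\label{recon}

\begin{theo}\label{main}
Let $\zL$ be any weighted quadratic Poisson tensor in three variables. Its formal cohomology is $\C\p_{123}\times\prod_{w>-n}H_w$, and
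$$\big(\dim H^0_w,\dim H^1_w,\dim H^2_w,\dim H^3_w\big)=\big(\chi_w,\ \chi_w+d^1_w,\ d^1_w+d^2_w,\ d^2_w\big).$$
Here $\chi_0=1$ and, with $N=w+n$ and the notation of Propositions \ref{typeI}--\ref{typeIV},
{\small
$$\begin{array}{l|l|l}
\text{Type}&d^1_w&d^2_w\\\hline
\mathrm{I}&\chi_w+\gamma_w&\dim(A/(K))_N+\gamma_w\\
\mathrm{II}&\chi_w+\zeta_w+\dim A_{w-|z|+|g|}+\dim B_{w+|z|}-\dim A_w&\dim(A/J)_N\\
\mathrm{IIIa}&\chi_w+\zeta_w+\dim(A/x^lA)_{w+l}+\epsilon(1-\beta,\alpha)&\dim(A/(K))_N+\epsilon(-\beta,\alpha)\\
\mathrm{IIIb}&\dim(A/x^lA)_{w+l}&\dim(A/(K))_N\\
\mathrm{IV}&(r-1)\chi_w+\dim(A/eA)_{w+|e|}&d^1_w-\chi_w+v_N
\end{array}$$}%
The only exceptions occur in weight $w=0$:
\begin{enumerate}
\item if $f=0$, then $(d^1_0,d^2_0)=(\dim\V_0^K,\dim A_n^K)$;
\item if $f\ne0$ and $K$ is neither semisimple nor nilpotent, then $(d^1_0,d^2_0)=(2,1)$;
\item if $f\neq0$ and $\zL$ is of type IIIb, then $(d^1_0,d^2_0)=(2,2)$.
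\end{enumerate}
\end{theo}

{\it Proof}. If $w=0$ and $f=0$, the differential of $Q_0$ vanishes, which gives the first exception. Everything else follows from Propositions \ref{cone}--\ref{typeIV}.\fin

\begin{cor}
The formal cohomology of $\zL$ is finite-dimensional if and only if $K$ vanishes only at the origin and all polynomial Casimir functions are constant.
\end{cor}

{\it Proof}. In types II and III, the rings $A/J$ and $A/(K)$ are infinite-dimensional. In type IV, $f$ is a Casimir function. In these three types $K$ vanishes on a coordinate axis. In type I the two conditions are clearly necessary. They are sufficient, because if $\gamma_w=1$ for infinitely many $w$, the $\lambda_i$ are nonnegative rational numbers, so some $\Phi^w$ with $w>0$ is a polynomial.\fin

For a semisimple curl, the classes can be listed. A condition on $\Phi^w$ or on $G=f\Phi^w$ below includes the requirement $\cC_w\ne0$.

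\begin{theo}\label{basis}
Let $K\neq0$ be diagonal and let $w\neq0$. Then $H_w=\mathcal H\oplus\E\wedge\mathcal H$, where the two summands have the same dimension and $\mathcal H$ has the following basis:
\begin{enumerate}
\item $\Phi^w$ and $\Phi^wK$, if $\Phi^w$ is a polynomial;
\item the field $X_G$ of Equation (\ref{XG}), with $S=K$, if $G\in(K)$;
\item $\Pi_G$, if $G$ is a polynomial;
\item $\Pi_F$ with $F=(z^{k-1}y^{-1}\p_1)\cdot\zw_w$, if $K$ kills a coordinate, say $z$, and $N=k|z|$ with $k\in\N$, unless $G$ is a polynomial outside $(K)$.
\end{enumerate}
\end{theo}

{\it Proof}. By the proof of Proposition \ref{cone}, the complex $\cP^K_w$ carries the whole cohomology. It is the direct sum of a copy of $Q^K_w$, in which $h'\in A_N^K$ stands for $\Pi_{h'}$, and of the product of this copy with $\E$. In item 4, $K$ is a multiple of $x\p_1-y\p_2$, so invariance of $\zw_w$ forces its first component to be divisible by $y$. Thus all listed cochains are invariant cocycles. Their number agrees with Proposition \ref{typeI}, and it remains to prove independence.

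Suppose that $\Phi^wK=\delta h$ for a rational function $h$ of weight $w$. By (\ref{dh}),
$$n\zw/f-\nabla f/f=(K\times\E)/f=-N\nabla(h/\Phi^w).$$
The left side is a nonzero linear combination of the $\nabla f_i/f_i$, so it is not the gradient of a rational function. Hence no such $h$ exists. Moreover, $\rho$ vanishes on $\Phi^wK$ and on $\delta A^K_w$, since $\rho(\delta h)=Kh$, but it does not vanish on $X_G$. This settles degree $1$.

Suppose next that $aG+bF=X\cdot\zw_w$ with $X\in\V^K_w$, omitting any term that is not listed. The rational field
$$Y=X-\tfrac aN\Phi^w\E-bz^{k-1}y^{-1}\p_1$$
commutes with $K$, has divergence $-a\Phi^w$, and satisfies $Y\cdot\zw_w=0$. So $Y\times K=h\zw_w$ with $h$ rational, and (\ref{curl}) gives $\delta h=a\Phi^wK$. Hence $a=0$ and $h\in\cC_w$. Now $Nfh=\E\cdot(Y\times K)$ is a polynomial, congruent modulo $(K)$ to a nonzero constant times $bz^k$. If $b\neq0$, then $G$ is a polynomial outside $(K)$, which was excluded.\fin

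\section{Formal cohomology of the quadratic tensors of $\R^3$}

Take the weights $(1,1,1)$. Set $\theta_w=1$ for $w\ge-1$, and $\theta_{-2}=0$. Factorizations are understood over $\C$.

\begin{theo}\label{quad}
For a nonzero quadratic Poisson tensor of $\R^3$ and $w\ge-2$, the numbers $d^1_w,d^2_w$ are as follows, apart from the exceptions in weight $0$ given in Theorem \ref{main}.
{\small
$$\begin{array}{l|l|l|l}
\text{Curl }K&\text{Cubic }f&d^1_w&d^2_w\\\hline
\text{rank }3&\text{any}&\chi_w+\gamma_w&\gamma_w\\
\text{rank }2,\text{ semisimple}&\text{any}&\chi_w+\gamma_w&1+\gamma_w\\\hline
\text{rank }2,\text{ nilpotent}&\text{conic and tangent}&\chi_w+\zeta_w+\epsilon(1-\beta,\alpha)&1+\epsilon(-\beta,\alpha)\\
&\text{triple line or }0&0&1\\\hline
\text{rank }1,\ K=q\p_3&q^2\nmid f&\chi_w+\zeta_w+\theta_w&2\\
&q^2\mid f&\chi_w+\zeta_w+w+2&w+4\\\hline
0&\text{irreducible}&0&3-\chi_w\\
&\text{smooth conic and line}&\chi_w&3\\
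&\text{triangle}&2\chi_w&3+\chi_w\\
&\text{three concurrent lines}&\chi_w+\theta_w&3+\theta_w\\
&\text{double line and line}&\chi_w+w+2&w+5\\
&\text{triple line}&\chi_w+2w+4&2w+7
\end{array}$$}%
Here $\epsilon(k,\nu)=1$ if and only if $k\in\N^*$ and $\nu\in k+\frac12+\N$.
\end{theo}

{\it Proof}. A traceless $3\times3$ matrix that is neither invertible nor nilpotent is semisimple of rank $2$. So the first two rows make up type I. A nilpotent curl of rank $2$ gives type III with $(l,j,p)=(0,1,2)$. A curl of rank $1$ gives type II. Taking $q=x$, we find $J=(x,y^2)$ if $x^2\nmid f$, and $J=(x)$ otherwise. For $K=0$, the first three rows are of type IV, with $e=1$ and $v_N=3$. The last three are of type II, where $J$ is generated respectively by two coprime binary quadrics, by $x^2,xy$, and by $x^2$. Now apply Theorem \ref{main}.\fin

{\bf Remarks}.
\begin{enumerate}
\item For $\zL_4=ayz\p_{23}+axz\p_{31}+(bxy+z^2)\p_{12}$ we have
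$$K=(b-a)(x\p_1-y\p_2),\qquad f=z\big((2a+b)xy+z^2\big).$$
No factor of $f$ lies in $(x,y)$, so $\gamma_w=0$. The dimensions are $(\chi_w,2\chi_w,\chi_w+1,1)$ if $a\ne b$, and $(\chi_w,2\chi_w,\chi_w+3,3)$ if $a=b$, in agreement with \cite[Theorem 2]{AP}. Over $\C$, class 8 belongs to the same family. Ammar and Poncin observed that classes $z^k\p_{123}$ persist although $\zL_4$ does not vanish along the $z$-axis. Theorem \ref{main} accounts for this, since the curl does vanish there.

\item For
$$\zL_{10}=\big(ay^2-(4a+1)xz\big)\p_{23}+(2a+1)(xy\p_{31}-x^2\p_{12}),\qquad a\ne-\tfrac13,$$
we have $K=x\p_2+y\p_3$ and $f=(3a+1)x(y^2-2xz)$. The third row applies, with
$$\beta=1+\frac{aw}{3a+1},\qquad\alpha=1+\frac{(2a+1)w}{6a+2}.$$
For $a=-\frac15$, the Casimir functions are constant, and yet $\dim H^1_w=1$ for every $w\in2+4\N$. In these weights $\Phi^w$ is not even rational.

\item The tensor $\zL_{11}=(ax^2+bz^2)\p_{12}+(2a+1)xz\p_{23}$, with $a\neq-\frac13$ and $b\ne0$, is the third twisted structure considered in \cite{AP}, where its cohomology is not computed. We have $K=x\p_2$ and $f=zP$, where $P=(3a+1)x^2+bz^2$, and
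$$\Phi=z^\lambda P^\mu,\qquad\lambda=\frac a{3a+1},\qquad\mu=\frac{2a+1}{6a+2}.$$
The fifth row applies, with $y$ and $z$ exchanged, and gives the dimensions
$$(\chi_w,\ \ 2\chi_w+\zeta_w+\theta_w,\ \ \chi_w+\zeta_w+\theta_w+2,\ \ 2).$$
Here $\chi_w=1$ if and only if $w\lambda,w\mu\in\N$. The polynomial $e_w$ is the product of the factors of $f$ that have exponent $-1$ in $\Phi^w$. Hence $\zeta_w=1$ if and only if $w>0$ and $w\lambda,w\mu$ are integers whose minimum is $-1$. Classes 12 and 13 of the DHC also have a curl of rank $1$ and are covered by the fifth and sixth rows.
\end{enumerate}

\end{document}
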